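# Non-critical modular L-values in the 4-loop contribution to the electron g-2 in QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** I evaluate in closed form two of the elliptic constants in Laporta's expression for the 4-loop electron $g$-2. The constant of weight 5 is a rational multiple of $L(4)$, where $L$ is the $L$-function of the cusp form of weight 4 and level 6. One constant of weight 7 is a rational multiple of $L(5)$, plus polylogarithms already present in the expression. Both evaluations are proved. They put the terms
$$\left(\frac{483913}{400}L(4)-\frac{98127}{80}L(5)\right)\left(\frac{\alpha}{\pi}\right)^4$$
into the anomaly, and they also apply to the 4-loop slope of the Dirac form factor.

---

I have found closed forms for two of the six combinations of logarithmic elliptic integrals which occur in $a_e^{(4)}$, the mass-independent 4-loop coefficient of the electron anomaly computed by Laporta [1]. Let
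$$f_{4,6}(Q)=Q\prod_{n\ge1}\left[(1-Q^n)(1-Q^{2n})(1-Q^{3n})(1-Q^{6n})\right]^2=\sum_{n\ge1}\beta_nQ^n ,\qquad L(\sigma)=\sum_{n\ge1}\frac{\beta_n}{n^\sigma},$$
so that $\beta_1,\dots,\beta_6=1,-2,-3,4,6,6$. For the integrals $f_m(i,j,k)$ of Ref. [1], recalled in Eq. (6), the results are
$$\sqrt3\,\pi f_2(0,0,1)=\frac{972}{5}\,L(4), \tag{1}$$
$$e_{74}\equiv\zeta(2)\left[f_1(0,2,0)-\tfrac32f_1(0,1,1)+\tfrac9{16}f_1(0,0,2)\right]
=-\frac{2187}{100}L(5)-\frac{56079}{400}\zeta(5)\zeta(2)+\frac{648}{5}\zeta(2)\,p_5 , \tag{2}$$
where $a_n=\mathrm{Li}_n(1/2)$ and
$$p_5=a_5+a_4\ln2+\tfrac7{16}\zeta(3)\ln^22-\tfrac16\zeta(2)\ln^32+\tfrac1{30}\ln^52 .$$

Other parts of $a_e^{(4)}$ have been simplified since 2017. Schnetz [3] shortened the polylogarithmic part. Zhou [4] proved the hypergeometric formulae for the log-free elliptic constants $B_3$ and $C_3$, and Broadhurst's relation of $B_3$ to a critical value, $\sqrt3\pi B_3=48\zeta(2)L(2)$; see also Ref. [5]. Laporta [2] grouped the integrals with logarithms into combinations $e_{61},\dots,e_{74}$, whose names I keep. Forner, von Manteuffel, Nega and Tancredi [6] recently found all the planar non-polylogarithmic constants among the on-shell boundary values of the 4-loop ladder family, which they compute numerically. As far as I know, none of the combinations with logarithms had been evaluated before, even conjecturally.

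Eq. (1) evaluates the whole block $E_{5a}=\frac{483913}{77760}\pi f_2(0,0,1)$ of Ref. [1]. Eq. (2) evaluates the dominant part of the block
$$E_{7b}=\frac{54515}{972}e_{74}-\frac{75145}{20736}e_{73},\qquad e_{73}=\zeta(2)\left[f_1(1,0,1)-f_1(0,1,1)+\tfrac14f_1(0,0,2)\right]. \tag{3}$$
The 4-loop coefficient therefore becomes
$$\boxed{\;a_e^{(4)}=P+\frac{21806}{3}\zeta(2)p_5-\frac{22645531}{2880}\zeta(5)\zeta(2)+\frac{483913}{400}L(4)-\frac{98127}{80}L(5)+\sqrt3E_{4a}+R+U.\;} \tag{4}$$
Here $P$ is the polylogarithmic part of Ref. [1], made of the blocks $T$, $V$, $W$. The block $E_{4a}$ contains $B_3$ and $C_3$, and $U$ contains six master integrals known only numerically. The remaining integrals are
$$\begin{aligned}
R&=\sqrt3(E_{6a}+E_{7a})+E_{6b}-\tfrac{75145}{20736}e_{73}\\
&=\tfrac{188147}{7290}\sqrt3\left(e_{61}-\tfrac32e_{62}\right)-\tfrac{4715}{4374}\left(\sqrt3e_{61}+3\zeta(2)f_1(0,0,1)\right)+\tfrac{69245}{124416}\sqrt3e_{71}+\tfrac{75145}{248832}\left(\sqrt3e_{72}-12e_{73}\right),
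\end{aligned} \tag{5}$$
where the second line uses Eqs. (47)–(51) of Ref. [2]. The values of the terms are listed in Table 1.

Eqs. (1) and (2) are proved below without numerical input. Eq. (4) also relies on Laporta's PSLQ fit, and leaves the numerical value of $a_e^{(4)}$ unchanged. I have not evaluated $R$ or $U$.

In the notation of Ref. [2], $\zeta(2)p_5=\zeta(2)t_5+t_{73}$, so no new polylogarithmic constant is needed. Thus $L(4)$ and $L(5)$ can replace two integrals in the 57-element basis found there for the contributions of all 891 diagrams. The slope of the Dirac form factor contains them in the combination $-\frac{11495611}{16800}L(4)+\frac{897579}{800}L(5)$.

The results can be checked by hand against published digits. Table 3 of Ref. [1] gives $E_{5a}$ and $E_{7b}$, and Table 3 of Ref. [2] gives a second combination of $e_{73}$ and $e_{74}$; hence $e_{74}=-39.0987377\ldots$ Eqs. (1) and (2) then require $L(4)=0.860649\ldots$ and $L(5)=0.930703\ldots$ The first six terms of the standard series
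$$L(\sigma)=\frac{\gamma^\sigma}{\Gamma(\sigma)}\sum_{n\ge1}\beta_n\int_1^\infty\left(y^{\sigma-1}+y^{3-\sigma}\right)e^{-\gamma ny}\,dy,\qquad \gamma=\frac{2\pi}{\sqrt6},$$
give $0.86065$ and $0.93070$.

The integrals are defined by
$$f_m(i,j,k)=\int_1^9ds\;D_1(s)\,\mathrm{Re}\!\left(\sqrt{3^{\,m-1}}D_m(s)\right)\left(s-\tfrac95\right)\ln^i(9-s)\ln^j(s-1)\ln^ks, \tag{6}$$
$$D_1=\frac{2K(\kappa)}{\sqrt{(\sqrt s+3)(\sqrt s-1)^3}},\qquad D_2=\frac{2K(1-\kappa)}{\sqrt{(\sqrt s+3)(\sqrt s-1)^3}},\qquad \kappa=\frac{(\sqrt s-3)(\sqrt s+1)^3}{(\sqrt s+3)(\sqrt s-1)^3},$$
with $K(x)=\int_0^{\pi/2}(1-x\sin^2\psi)^{-1/2}d\psi$. The logarithms in Eq. (2) combine into the square of
$$\lambda=\ln(s-1)-\tfrac34\ln s .$$

The method uses two known ideas. The first is the exchange of summation indices of Rogers and Zudilin [7], applied in Ref. [8] to a level 8 analogue of Eq. (1). That double integrals of Eisenstein series can give non-critical $L$-values is also known from Ref. [9]. The second idea, due to Brunault and Zudilin [10], is to shorten a triple integral of Eisenstein series by differentiating with respect to an elliptic parameter; they apply it to three series of weight 2. The new ingredient for Eq. (2) is the deformation (12)–(13) of Laporta's weight 4 integrand, for which the derivative can be integrated back explicitly.

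The derivation takes seven steps. I use the classical formulae for theta functions and Jacobi elliptic functions [11], and write $\theta_i(t)$ for the theta constants of nome $e^{-t}$. Sums run over positive integers unless stated otherwise. Throughout,
$$t>0,\qquad u=\pi^2/t,\qquad q=-e^{-t},\qquad Q=e^{-2t}.$$

**1. Change of variable.** Put $s=9\,\theta_3^4(3t)/\theta_3^4(t)$ and $\mu=\theta_2^4(t)/\theta_3^4(t)$. The modular equation of degree 3 [12] states that
$$\mu=\frac{(3-\sqrt s)(\sqrt s+1)^3}{16\sqrt s},\qquad 1-\mu=\frac{(\sqrt s+3)(\sqrt s-1)^3}{16\sqrt s}.$$
Thus $\kappa=\mu/(\mu-1)$, and $s$ increases from 1 to 9 as $t$ goes from 0 to $\infty$. The transformations $K(\kappa)=\sqrt{1-\mu}\,K(\mu)$ and $\mathrm{Re}\,K(1-\kappa)=\sqrt{1-\mu}\,K(1-\mu)$, together with $d\mu/dt=-\mu(1-\mu)\theta_3^4$, give
$$D_1=\frac{\pi\theta_3^2(t)}{4s^{1/4}},\qquad \mathrm{Re}\,D_2=\frac t\pi D_1,\qquad D_1^2\,ds=\frac{\pi^2}{384}\theta_3^8(t)(9-s)(s-1)\,dt .$$

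Write $q=e^{2\pi i\tau}$ and $\eta_d=\eta(d\tau)$. Then
$$\theta_3^8(t)=\frac{\eta_1^{16}}{\eta_2^8},\qquad s=9\frac{\eta_2^4\eta_3^8}{\eta_1^8\eta_6^4},\qquad s-1=8\frac{\eta_2^9\eta_3^3}{\eta_1^9\eta_6^3}. \tag{7}$$
The first two formulae are the theta products. In the third, both sides are modular functions on $\Gamma_0(6)$ whose only pole is a simple one at the cusp 0, and both begin with $8+72q$.

The form $\eta_1^{16}/\eta_2^8$ has a triple zero at that cusp. Its product with a cubic polynomial in $s$ therefore lies in $M_4(\Gamma_0(6))$, where a form is determined by its coefficients up to $q^4$. Set $s=9+72v$. From
$$v=q+5q^2+19q^3+61q^4+\dots,\qquad \theta_3^8(t)=1-16q+112q^2-448q^3+\dots$$
one finds $\theta_3^8\,v(1+9v)(1+10v)=q+8q^2+27q^3+64q^4+\dots$. This form is therefore the Eisenstein series
$$G(t)=\sum_m\ \sum_{\gcd(n,6)=1}m^3q^{mn},$$
and
$$D_1^2\left(s-\tfrac95\right)ds=-\frac{54\pi^2}{5}\,G(t)\,dt . \tag{8}$$

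I also need the series
$$X_d=\tfrac1{16}\theta_2^4(dt)=\sum_{j,n\text{ odd}}j\,e^{-djnt},\qquad d=1,3 .$$
As functions of $Q$, their products are eta quotients in $M_4(\Gamma_0(6))$:
$$X_1^2=\sum_m\sum_{n\text{ odd}}m^3Q^{mn}=Q+8Q^2+28Q^3+64Q^4+\dots,$$
$$X_1X_3=Q^2+4Q^3+6Q^4+\dots,\qquad X_3^2=Q^3+O(Q^6).$$
Comparing coefficients up to $Q^4$ gives
$$(X_1-X_3)(X_1-9X_3)=f_{4,6}(Q). \tag{9}$$

**2. Proof of Eq. (1).** By Jacobi's imaginary transformation, $s=\theta_3^4(u/3)/\theta_3^4(u)$. The product formula for $\theta_3$ then gives
$$\ln s=-8\sum_{j\text{ odd}}\ \sum_{3\nmid l}\frac{(-1)^l}{j}e^{-jlu/3}.$$
Hence
$$\int_0^\infty tG\ln s\;dt=-8\sum_{m,n,j,l}(-1)^{m+l}\frac{m^3}{j}\int_0^\infty t\,e^{-mnt-jlu/3}\,dt ,$$
with $n,j,l$ restricted as before. The sum converges absolutely, because the integrals decrease exponentially in $\sqrt{mnjl}$.

Rescale $t\to jt/m$ in each term. The coefficient $m^3/j$ becomes $mj$, and the exponent becomes $-jnt-mlu/3$. The sum now factorizes, and the sum over $j,n$ is $X_1-X_3$. For the sum over $m,l$, Jacobi's formula $\theta_4^4(x)=1-8\sum_{m,l}(-1)^{m+l}m\,e^{-mlx}$ gives
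$$\sum_m\sum_{3\nmid l}(-1)^{m+l}m\,e^{-mlu/3}=\frac{\theta_4^4(u)-\theta_4^4(u/3)}{8}=\frac{2t^2}{\pi^2}(X_1-9X_3). \tag{10}$$
By Eq. (9),
$$\int_0^\infty tG\ln s\;dt=-\frac{16}{\pi^2}\int_0^\infty t^3f_{4,6}(e^{-2t})\,dt=-\frac{6}{\pi^2}L(4). \tag{11}$$
By step 1, $f_2(0,0,1)$ is $-54\sqrt3\pi/5$ times this integral. This proves Eq. (1).

**3. A deformation.** For $0\le\phi<\pi$ define
$$\ell=-\ln\cos\frac\phi2-\sum_m\ln\frac{1+2q^m\cos\phi+q^{2m}}{(1+q^m)^2}, \tag{12}$$
$$G_3=\sum_m\sum_{n\text{ odd}}m^3(1+\cos n\phi)\,q^{mn},\qquad G_p=\sum_m\sum_{n\text{ odd}}m^p\sin n\phi\;q^{mn}\quad(p=2,4). \tag{13}$$
At $\phi=\pi/3$ one has $G_3=\frac32G$ and, by Eq. (7),
$$\ell=\ln\frac2{\sqrt3}+\sum_m\ln\frac{(1-q^{2m})^2}{(1-q^m)(1-q^{3m})}=\frac\lambda3 .$$
Eq. (8) therefore gives
$$e_{74}=-\frac{54\pi^4}{5}\,I\!\left(\frac\pi3\right),\qquad I(\phi)=\int_0^\infty G_3\,\ell^2\,dt . \tag{14}$$

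The deformed functions satisfy
$$\partial_\phi G_3=\partial_tG_2,\qquad G_3\,\partial_\phi\ell-G_2\,\partial_t\ell=\tfrac12G_4 . \tag{15}$$
The first identity holds term by term. To prove the second, put
$$\xi=e^{i\phi},\quad \delta=\xi\partial_\xi,\quad \Delta=q\partial_q,\quad \rho(y)=\frac{y}{1-y^2},\quad A_p(\xi)=\sum_{m\in\mathbb Z}m^p\rho(q^m\xi),\quad c=A_3(1).$$
Then $2G_3=A_3+c$, and $2iG_p=A_p$ for $p=2,4$. Define
$$\Phi_p=A_{p+1}\,\delta\ell-A_p\,\Delta\ell+\tfrac12A_{p+2}=\sum_{m\in\mathbb Z}m^p\rho(q^m\xi)\left[m\,\delta\ell-\Delta\ell+\tfrac12m^2\right].$$
The claim is that $\Phi_2+c\,\delta\ell=0$.

These functions are meromorphic for $\xi\in\mathbb C^*$, with poles at most at $\pm q^{\mathbb Z}$. Under $\xi\to q\xi$, $\ell$ increases by $\ln\xi+\frac12\ln q$. Hence $\delta\ell\to\delta\ell+1$ and $\Delta\ell\to\Delta\ell-\delta\ell-\frac12$. The square bracket is invariant under $(\xi,m)\to(q\xi,m-1)$, so
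$$\Phi_0(q\xi)=\Phi_0,\qquad\Phi_1(q\xi)=\Phi_1-\Phi_0,\qquad\Phi_2(q\xi)=\Phi_2-2\Phi_1+\Phi_0 .$$

At $\xi=\pm1$, $A_0$ has a simple pole and the other $A_p$ are regular. At $\xi=1$, both $\delta\ell$ and $\Delta\ell$ are regular and vanish, so every $\Phi_p$ is regular. At $\xi=-1$, $\Delta\ell$ is regular and $\delta\ell$ has a simple pole, while $A_2(-1)=0$ and $A_3(-1)=-c$. So $\Phi_1$ and $\Phi_2+c\,\delta\ell$ are regular there, and $\Phi_0$ has at most a simple pole.

An elliptic function with at most one simple pole is constant. Since $\Phi_0$ is odd under $\xi\to1/\xi$, it vanishes. Then $\Phi_1$ is elliptic without poles, hence constant. Finally, $\Phi_2+c\,\delta\ell$ changes by a constant under $\xi\to q\xi$, so it is holomorphic on $\mathbb C^*$ and its Laurent series reduces to the constant term. It is odd, so it vanishes. This proves Eq. (15).

**4. The behaviour at small $t$.** Let $\nu=\phi/\pi$, with $0<\nu<1$. For $p\ge1$,
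$$\sum_m(-1)^mm^pe^{-mx}=(-\partial_x)^p\,\tfrac12\tanh\frac x2 .$$
The Fourier transforms needed here and in step 5 are
$$\int_0^\infty\left(\tanh\frac x2-1\right)\sin\omega x\,dx=\frac\pi{\sinh\pi\omega}-\frac1\omega,\qquad
\int_0^\infty\left(\coth\frac x2-1\right)\sin\omega x\,dx=\pi\coth\pi\omega-\frac1\omega . \tag{16}$$
Poisson summation over $n$ in Eq. (13) gives
$$G_3=\frac{\pi^4}{4t^4}\sum_{j\in\mathbb Z}(-1)^j\left[\frac{(j+\nu)^3}{\sinh (j+\nu)u}+\frac{j^3}{\sinh ju}\right],\qquad
G_p=(-1)^{p/2}\frac{\pi^{p+1}}{4t^{p+1}}\sum_{j\in\mathbb Z}\frac{(-1)^j(j+\nu)^p}{\sinh(j+\nu)u}\quad(p=2,4), \tag{17}$$
where $j^3/\sinh ju$ is read as 0 at $j=0$.

The function $e^{-\ell}$ is the product $\theta_2\theta_4$ of argument $\phi/2$ and nome $e^{-t}$, normalized to 1 at $\phi=0$. Jacobi's transformation therefore gives
$$\ell=\frac{\nu^2u}{2}-\ln\cosh\frac{\nu u}2-\sum_m\ln\frac{\left(1+(-1)^me^{-(m+\nu)u}\right)\left(1+(-1)^me^{-(m-\nu)u}\right)}{\left(1+(-1)^me^{-mu}\right)^2}. \tag{18}$$

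For $\phi$ in a compact subset of $(0,\pi)$, the $G_p$ and their derivatives thus decrease exponentially at both ends of the $t$ axis, while $\ell$ and its derivatives grow at most like powers. One may differentiate Eq. (14) under the integral sign and integrate by parts without boundary terms. Eq. (15) then removes one logarithm:
$$I'(\phi)=\int_0^\infty2\ell\left(G_3\,\partial_\phi\ell-G_2\,\partial_t\ell\right)dt=\int_0^\infty G_4\,\ell\;dt . \tag{19}$$

Although $\ell=0$ at $\phi=0$, the limit $I(0^+)$ is not zero. Take $\nu\le\frac12$. The region $t\ge1$ contributes nothing as $\nu\to0$, since there $\ell\to0$ uniformly and $G_3=O(e^{-t})$.

For $t\le1$ the sum in Eq. (18) is $O(\nu^2u^2e^{-u/2})$, so $\ell=O(\nu u)$. The terms of $G_3$ with $j\ne0$ are $O(u^4e^{-u/2})$ and contribute $O(\nu^2)$. With $x=\nu u$, the term $j=0$ contributes
$$\frac1{4\pi^2}\int_{\pi^2\nu}^\infty\frac{x^2\,\ell^2}{\sinh x}\,dx .$$
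Here $\ell=O(x)$, and $\ell\to-\ln\cosh(x/2)$ at fixed $x$. By dominated convergence,
$$I(0^+)=\frac{Z}{4\pi^2},\qquad Z=\int_0^\infty\frac{x^2\ln^2\cosh(x/2)}{\sinh x}\,dx . \tag{20}$$

**5. Exchange of the indices.** Put $c_n=(-1)^{n-1}(1-\cos n\phi)$. Let $h_n(x)$ be $\tanh(x/2)$ for odd $n$ and $\coth(x/2)$ for even $n$. Expanding Eq. (12) gives
$$\ell=\sum_n\frac{c_n}{n}+\sum_n\frac{c_n}{n}\left(h_n(nt)-1\right). \tag{21}$$

Multiply the second sum by the series (17) for $G_4$. For $b=j+\nu$, the substitution $t\to\pi^2|b|/(nt)$ gives
$$\int_0^\infty\frac{\pi^5b^4}{4t^5\sinh bu}\;\frac{h_n(nt)-1}{n}\,dt=\frac{n^3}{4\pi^3}\int_0^\infty t^3\,\frac{h_n(bu)-\operatorname{sgn}b}{\sinh nt}\,dt .$$
The integrands have constant sign and the integrals decrease exponentially in $\sqrt{n|b|}$. Sums and integrals may therefore be interchanged.

The first sum of Eq. (21) does not depend on $t$. For it I use
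$$\int_0^\infty G_4\,dt=\frac18\sum_{n\text{ odd}}\frac{\sin n\phi}{n}=\frac\pi{32},\qquad
\frac1{4\pi^3}\int_0^\infty t^3\sum_n\frac{c_nn^3}{\sinh nt}\,dt=\frac\pi{32}\sum_n\frac{c_n}{n}.$$
Termwise integration is valid here too. The partial sums of $\sin n\phi$ over odd $n$, and those of $c_n$, are bounded. Summation by parts then bounds the partial sums of both integrands by a constant times $e^{-t/2}$. All the bounds in this step are uniform on compact subsets of $0<\phi<\pi$.

Adding the two contributions,
$$I'(\phi)=\frac1{4\pi^3}\int_0^\infty t^3\sum_n\frac{c_nn^3}{\sinh nt}\,Y_n\,dt,\qquad
Y_n=1+\sum_{j\in\mathbb Z}(-1)^j\left[h_n\big((j+\nu)u\big)-\operatorname{sgn}(j+\nu)\right].$$
The function $Y_n$ is symmetric under $\nu\to1-\nu$, so its sine series on $0<\phi<\pi$ has only odd harmonics. By Eq. (16), the coefficient of $\sin l\phi$ is $4t/(\pi\sinh lt)$ for odd $n$, and $(4t/\pi)\coth lt$ for even $n$. In the even case the polar part $2t/(\pi\sin\phi)$ accounts for $4t/\pi$ in each coefficient. Hence $Y_n=4tS_o/\pi$ for odd $n$ and $Y_n=4tS_e/\pi$ for even $n$, where
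$$S_o=\sum_{l\text{ odd}}\frac{\sin l\phi}{\sinh lt},\qquad S_e=\frac1{2\sin\phi}+2\sum_{l\text{ odd}}\frac{\sin l\phi}{e^{2lt}-1}.$$
It follows that
$$I'(\phi)=\frac1{\pi^4}\int_0^\infty t^4\left(W_oS_o-W_eS_e\right)dt,\qquad W_{o,e}=\sum_{n\text{ odd, even}}\frac{n^3(1-\cos n\phi)}{\sinh nt}. \tag{22}$$

**6. Integration over $\phi$.** Let $k$ be the modulus of nome $Q$, and let $z=2K(k^2)/\pi$. Write $y=\operatorname{sn}(z\phi,k)$, with primes on $y$ denoting derivatives with respect to $z\phi$. The Fourier series of $\operatorname{sn}$, $1/\operatorname{sn}$ and $\operatorname{sn}^2$ [11] read
$$S_o=\frac{kz}2\,y,\qquad S_e=\frac z{2y},\qquad k^2z^2y^2=\text{const}-2\sum_{n\text{ even}}\frac{n\cos n\phi}{\sinh nt}.$$
Differentiating them, and using $y'^2=(1-y^2)(1-k^2y^2)$, gives
$$W_o=\frac{kz^4}{2}\left(y'''+1+k^2\right),\qquad W_e=\frac{k^2z^4}{2}\left(2-(y^2)''\right)=\frac{k^2z^4}{2}\,y\left((1+k^2)y-3y''\right).$$
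The terms proportional to $(1+k^2)y$ cancel in Eq. (22), and what remains is a total derivative:
$$W_oS_o-W_eS_e=\frac{k^2z^5}{4}\left(yy'''+3y''\right)=\partial_\phi M,\qquad
M=\frac{k^2z^4}{4}\left(yy''-\tfrac12y'^2+3y'-\tfrac52\right).$$

The function $M$ vanishes at $\phi=0$. Also $kz^2/2=\partial_\phi S_o|_{\phi=0}=2X_1$, so $t^4|M|$ is bounded by a constant times the integrable function $t^4X_1^2$. Integrate Eq. (22) from $\epsilon$ to $\phi$ and let $\epsilon\to0$. With Eq. (20), the result is
$$I(\phi)=\frac Z{4\pi^2}+\frac1{\pi^4}\int_0^\infty t^4M(\phi,t)\,dt,\qquad0<\phi<\pi . \tag{23}$$

Now set $\phi=\pi/3$. Then $\operatorname{sn}(2z\phi)=\operatorname{sn}(z\phi)$, and the duplication formula gives $k^2y^4=1-2y'$. Hence
$$yy''=y'^2-1+k^2y^4=y'^2-2y' .$$
The series for $S_o$ gives
$$2X_1y'=\partial_\phi S_o=\sum_{l\text{ odd}}\frac{l\cos(l\pi/3)}{\sinh lt}=X_1-9X_3 .$$
Substituting these into $M$ and using Eq. (9),
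$$M=-\frac{15}2X_1^2-27X_1X_3+\frac{81}2X_3^2=\frac{27}{10}f_{4,6}(Q)-\frac{51}5X_1^2+\frac{81}5X_3^2 .$$
The Dirichlet series of $X_1^2$ is $(1-2^{-\sigma})\zeta(\sigma)\zeta(\sigma-3)$, and that of $X_3^2$ has an extra factor $3^{-\sigma}$. Since $\int_0^\infty t^4Q^n\,dt=3/(4n^5)$,
$$\int_0^\infty t^4M\!\left(\frac\pi3,t\right)dt=\frac{81}{40}L(5)-\frac{589}{80}\zeta(5)\zeta(2). \tag{24}$$

**7. Proof of Eq. (2).** It remains to compute $Z$. With $w=\tanh(x/2)$ and $l_\pm=\ln(1\pm w)$,
$$4Z=\int_0^1\left(l_+^2-l_-^2\right)^2\frac{dw}{w}=\int_0^1\left[\frac43l_+^4+\frac43l_-^4-\frac16(l_++l_-)^4-\frac16(l_+-l_-)^4\right]\frac{dw}w .$$
In each term, take the logarithm as the integration variable and expand the resulting geometric series. The four fourth powers integrate, in order, to
$$24\left(\zeta(5)-p_5\right),\qquad24\zeta(5),\qquad12\zeta(5),\qquad\tfrac{93}2\zeta(5).$$
The first value uses $a_2=\frac12\zeta(2)-\frac12\ln^22$ and $a_3=\frac78\zeta(3)-\frac12\zeta(2)\ln2+\frac16\ln^32$. Thus
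$$Z=\frac{217}{16}\zeta(5)-8p_5 . \tag{25}$$
Eqs. (14), (23) and (24) give
$$e_{74}=-\frac{2187}{100}L(5)+\frac{15903}{200}\zeta(5)\zeta(2)-\frac{81}{5}\zeta(2)\,Z .$$
Inserting Eq. (25) proves Eq. (2).

## References

[1] S. Laporta, Phys. Lett. B 772 (2017) 232, arXiv:1704.06996.

[2] S. Laporta, *High-precision calculation of the 4-loop QED contribution to the slope of the Dirac form factor*, arXiv:1910.01248.

[3] O. Schnetz, *The Galois coaction on the electron anomalous magnetic moment*, arXiv:1711.05118.

[4] Y. Zhou, *On Laporta's 4-loop sunrise formulae*, arXiv:1801.02182; *Wick rotations, Eichler integrals, and multi-loop Feynman diagrams*, Commun. Number Theory Phys. 12 (2018) 127.

[5] K. Acres and D. Broadhurst, *Empirical determinations of Feynman integrals using integer relation algorithms*, arXiv:2103.06345.

[6] F. Forner, A. von Manteuffel, C. Nega and L. Tancredi, *The four-loop ladder integral family for the QED electron self-energy*, arXiv:2611.32854.

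[7] M. Rogers and W. Zudilin, *From L-series of elliptic curves to Mahler measures*, arXiv:1012.3036.

[8] M. Papanikolas, M. Rogers and D. Samart, *The Mahler measure of a Calabi-Yau threefold and special L-values*, arXiv:1305.2143.

[9] F. Brown, *Multiple modular values and the relative completion of the fundamental group of* $M_{1,1}$, arXiv:1407.5167; F. Brown and C. Duhr, *A double integral of dlog forms which is not polylogarithmic*, arXiv:2006.09413.

[10] F. Brunault and W. Zudilin, *Modular regulators and multiple Eisenstein values*, arXiv:2303.15554.

[11] *NIST Digital Library of Mathematical Functions*, Chapters 19, 20 and 22, in particular §22.11.

[12] B. C. Berndt, *Ramanujan's Notebooks, Part III*, Springer (1991), Chapter 19, Entry 5.

| Term | Value |
|---|---:|
| $P$ | $2650.56569$ |
| $\frac{21806}{3}\zeta(2)p_5-\frac{22645531}{2880}\zeta(5)\zeta(2)$ | $-1051.27873$ |
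| $\frac{483913}{400}L(4)$ | $1041.19843$ |
| $-\frac{98127}{80}L(5)$ | $-1141.58926$ |
| $\sqrt3E_{4a}$ | $-1483.68506$ |
| $R$ | $114.90428$ |
| $U$ | $-132.02760$ |
| $a_e^{(4)}$ | $-1.91225$ |

Table 1: The terms of Eq. (4), obtained from the tables of Refs. [1,2] and Eqs. (1)–(2).
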